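\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\stack}{\mathbin{\tilde\otimes}}
\newcommand{\SPT}{\mathrm{SPT}_G}
\newcommand{\HB}{H^2_{\mathrm{Borel}}(G,U(1))}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

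\title{A short proof of the classification of symmetry protected states
of quantum spin chains for compact symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carvalho, De Roeck and Jappens showed that symmetry protected states of spin
chains with bounded on-site dimensions are classified by $\HB$, for every
compact metrizable on-site symmetry group $G$. We give a simpler proof of this
theorem, in the same generality. A state with trivial index is first brought
close to a product state by one layer of strictly local symmetric unitaries.
An explicit three-layer circuit then squares the remaining error. Repeating
this circuit on growing length scales disentangles the state exactly.
\end{abstract}

\section{Introduction}

A state of a quantum spin chain is short-range entangled if a quasi-local time
evolution turns it into a product state. If the state is invariant under an
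on-site symmetry group $G$, it may happen that no symmetric evolution does so,
even after unentangled spins have been added. The classes of states that are
distinguished in this way are the symmetry protected (SPT) states.

The obstruction is a projective representation of $G$ carried by a half-chain.
It was found for matrix product states in \cite{PTBO,CGW,SPC}. Ogata
\cite{Ogata} turned it into an index for pure states with the split property
\cite{Matsui}. For finite $G$, Kapustin, Sopenko and Yang \cite{KSY} proved
that the index is a complete invariant under evolutions with superpolynomially
decaying interactions. Carvalho, De Roeck and Jappens \cite{CDJ} extended this
to compact metrizable groups, with on-site dimensions that are bounded along
the chain. We know of no other proof in that generality.

The difficult part is to disentangle a state whose index is trivial. The proof
in \cite{CDJ}, which follows the plan of \cite{KSY}, moves along the chain. It
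constructs a truncated state at every cut and shows that these states are
uniformly short-range entangled. It then matches their charges, connects
consecutive ones by symmetric quasi-local unitaries, and invokes a lemma on
infinite ordered products of such unitaries. Charged product states need a
separate argument.

The present paper replaces all of this by two constructions with strictly
local gates, each applied everywhere along the chain at once.
\begin{enumerate}
\item One layer of symmetric gates makes every block of $\ell$ sites close to
an invariant vector (Proposition \ref{prop:first}). This is the only step that
uses the index.
\item If every block is within $\eps$ of its vector and correlations are small,
three layers of gates, each within $O(\eps)$ of the identity, reduce the
distance to $O(\eps^2)$ (Proposition \ref{prop:square}). The gates are given by
a formula in the reduced density matrices, so they are automatically symmetric.
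\end{enumerate}
We repeat the second step on geometrically growing blocks. The gates shrink
faster than any power of their length, so the successive layers already form an
admissible time-dependent interaction. No relative charges have to be matched,
and the Lieb--Robinson bound is used once, in Lemma \ref{lem:cut}.

Several ingredients have precedents. Section \ref{sec:index} is the standard
construction of the index \cite{Ogata,KSY,CDJ}, included to keep the paper
self-contained. Truncating the Schmidt decomposition, and absorbing the
representation on the Schmidt vectors in an ancilla, are ideas from
\cite{KSY,CDJ}. Without symmetry, Uhlmann's theorem is used to approximate or
disentangle chains in \cite{DB,Huang}, and in the proof by De Roeck, Fraas and
Carvalho that gapped ground states of chains are short-range entangled
\cite{DFC}. The second step is a Newton iteration for states, analogous to the
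iterative block diagonalization of Hamiltonians in \cite{BHM}. Assembling ever
wider and weaker layers into one evolution is modelled on Ranard, Walter and
Witteveen \cite{RWW}. Our contribution is Proposition \ref{prop:square} and its
combination with a symmetric version of the Uhlmann step.

No result of \cite{KSY,CDJ} is assumed. Besides elementary operator algebra, we
use four classical facts, each stated where it is needed: the Lieb--Robinson
bound, Powers' criterion for equivalence of pure states, the continuity of
Borel representations, and Uhlmann's theorem with the Fuchs--van de Graaf
inequality.

\section{Setup and Main Result}

The definitions in this section are those of \cite{CDJ}. Intervals are
intervals of integers, $X_r$ is the set of sites within distance $r$ of
$X\subset\ZZ$, and $O(r^{-\infty})$ means $O(r^{-p})$ for every $p$.

\subsection{Algebras}

A \emph{chain algebra} $\cA$ is specified by Hilbert spaces $\cH_j$, $j\in\ZZ$,
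with $\sup_j\dim\cH_j<\infty$. For finite $S$ put
$\cH_S=\bigotimes_{j\in S}\cH_j$ and $\cA_S=\cB(\cH_S)$. Then $\cA$ is the
$C^*$-inductive limit of the $\cA_S$, and $\cA_X$ is the subalgebra generated
by the sites of $X\subset\ZZ$. The \emph{stack} $\cA\stack\cA'$ is the chain
algebra with on-site spaces $\cH_j\otimes\cH'_j$. States and group actions are
stacked by taking tensor products.

\subsection{Locally generated automorphisms}

Let $\cF$ consist of the positive non-increasing functions on $\{1,2,\dots\}$
that are $O(r^{-\infty})$. A \emph{time-dependent interaction} (TDI) is a
family of Hermitian operators $H(s,S)\in\cA_S$, with $s\in[0,1]$ and $S$
finite, such that for some $f\in\cF$
\[
\norm{H}_f=\sup_{s}\ \sup_{j\in\ZZ}\ \sum_{S\ni j}
\frac{\norm{H(s,S)}}{f(1+\diam S)}<\infty
\]
and $s\mapsto H(s,\cdot)$ is strongly measurable for the corresponding norm on
interactions. It generates a strongly continuous family of automorphisms
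$\alpha_{H,s}$, the infinite-volume limit of the solutions of
\[
\frac{d}{ds}\alpha_{H,s}(A)=\alpha_{H,s}\Big(i\sum_S[H(s,S),A]\Big),
\qquad \alpha_{H,0}=\mathrm{id}.
\]
We call $\alpha_H=\alpha_{H,1}$ a \emph{locally generated automorphism} (LGA).
Running $H$ and then $H'$, both at double speed, generates
$\alpha_H\circ\alpha_{H'}$. The TDI $-H(1-s,\cdot)$ generates $\alpha_H^{-1}$.

A \emph{layer} of width $\ell$ is an automorphism $\bigotimes_I\Ad(W_I^*)$,
where the $I$ are disjoint intervals of at most $\ell$ sites and the
\emph{gates} $W_I\in\cA_I$ are unitary. It is the LGA generated by
$H(s,I)=i\log W_I$. A \emph{circuit} is a finite composition of layers, and its
\emph{range} is the sum of their widths. A circuit of range $r$ maps $\cA_X$
into $\cA_{X_r}$.

For $c\in\ZZ$, let $H^c$ be obtained from $H$ by deleting all terms whose
support meets both $(-\infty,c)$ and $[c,\infty)$. Then $\alpha_{H^c}$ is a
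tensor product of automorphisms of the two half-chains. The following standard
estimate is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:cut}
For every TDI $H$ there is $h\in\cF$ such that, for all $c\in\ZZ$ and $r\ge1$,
\[
\norm{\alpha_H(A)-\alpha_{H^c}(A)}\le h(r)\norm A,
\qquad A\in\cA_{\ZZ\setminus[c-r,c+r)}.
\]
\end{lemma}

\subsection{States and symmetries}

We write $\psi|_X$ for the restriction of a state $\psi$ to $\cA_X$, and
compare states in the norm of linear functionals. A \emph{product state} is a
pure state $\bigotimes_j\langle\xi_j,\cdot\,\xi_j\rangle$ with unit vectors
$\xi_j\in\cH_j$. A state is \emph{short-range entangled} (SRE) if it equals
$\phi\circ\alpha_H$ for a product state $\phi$ and a TDI $H$. It is
\emph{stably SRE} if its stack with some product state is SRE.

Throughout, $G$ is a compact metrizable group. An on-site action $U$ consists
of continuous unitary representations $U_j$ of $G$ on the $\cH_j$. It defines
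automorphisms $\beta_g=\bigotimes_j\Ad U_j(g)$. A vector is called
\emph{invariant} if $G$ fixes it exactly, not merely up to a phase. A TDI or a
circuit is \emph{equivariant} if all its terms or gates are fixed by every
$\beta_g$. An equivariant circuit is generated by an equivariant TDI.

\begin{definition}
A \emph{$G$-state} is a triple $(\psi,\cA,U)$ in which $\psi$ is pure, stably
SRE, and satisfies $\psi\circ\beta_g=\psi$ for all $g$. It is a \emph{special
$G$-product state} if $\psi$ is a product state whose vectors $\xi_j$ are
invariant.
\end{definition}

\begin{definition}
Two $G$-states $\psi,\psi'$ are \emph{$G$-equivalent} if, after identifying
their on-site spaces by unitaries that intertwine the actions,
$\psi'=\psi\circ\alpha_H$ for an equivariant TDI $H$. They are \emph{$G$-stably
equivalent} if $\psi\stack\phi$ and $\psi'\stack\phi'$ are $G$-equivalent for
some special $G$-product states $\phi,\phi'$.
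\end{definition}

\subsection{Main result}

Under stacking, the $G$-stable equivalence classes form a commutative monoid
$\SPT$. Its unit is the class of the special $G$-product states. Let $\HB$ be
the group of Borel maps $\mu:G\times G\to U(1)$ satisfying
$\mu(g,h)\mu(gh,k)=\mu(g,hk)\mu(h,k)$, modulo those of the form
$\nu(g)\nu(h)/\nu(gh)$ with $\nu:G\to U(1)$ Borel.

\begin{theorem}[\cite{CDJ}]\label{thm:main}
For every compact metrizable group $G$, the monoid $\SPT$ is a group, and it is
isomorphic to $\HB$.
\end{theorem}

\section{The SPT index for $G$-states}\label{sec:index}

We construct the index, check that it is a surjective homomorphism, and reduce
Theorem \ref{thm:main} to a statement about states with trivial index. Every
class in $\SPT$ contains an SRE state, because a product state with the trivial
action is special. It therefore suffices to consider SRE $G$-states.

\subsection{Projective representations}

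A \emph{$\mu$-representation} is a map $v$ from $G$ to the unitaries of a
separable Hilbert space, with Borel matrix elements, such that
$v(g)v(h)=\mu(g,h)v(gh)$. Its multiplier $\mu$ is then a Borel cocycle.
Multiplying $v$ by a Borel phase changes $\mu$ by a coboundary. We use the
classical fact that a $\mu$-representation with $\mu\equiv1$ is strongly
continuous \cite[\S22]{HR}.

\begin{lemma}\label{lem:finite}
Every Borel cocycle $\mu$ has a nonzero finite-dimensional
$\mu$-representation.
\end{lemma}

\begin{proof}
By the cocycle identity, $(\lambda(g)\xi)(x)=\mu(g,g^{-1}x)\xi(g^{-1}x)$
defines a $\mu$-representation on $L^2(G)$. For a unit vector $\xi$, the Haar
average $\int\proj{\lambda(g)\xi}\,dg$ is positive, has trace one, and commutes
with $\lambda$. Restrict $\lambda$ to the eigenspace of a nonzero eigenvalue.
\end{proof}

\subsection{Construction of the index}

Put $L=(-\infty,0)$ and $R=[0,\infty)$. Powers' criterion
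\cite[Corollary 2.6.11]{BR} says that two pure states $\omega,\omega'$ have
unitarily equivalent GNS representations if
$\norm{(\omega-\omega')|_{\ZZ\setminus[-r,r)}}\to0$ as $r\to\infty$. By Lemma
\ref{lem:cut}, it applies to $\omega\circ\alpha_H$ and
$\omega\circ\alpha_{H^0}$ for any pure $\omega$. Writing
$\alpha_{H^0}=\alpha_L\otimes\alpha_R$, we obtain for the GNS representations
\begin{equation}\label{eq:split}
\pi_\omega\simeq\pi_L\otimes\pi_R
\quad\Longrightarrow\quad
\pi_{\omega\circ\alpha_H}\simeq(\pi_L\circ\alpha_L)\otimes(\pi_R\circ\alpha_R).
\end{equation}
Taking for $\omega$ a product state, we see that an SRE state $\psi$ has a GNS
triple
\[
(\cK,\pi,\Omega)=(\cK_L\otimes\cK_R,\ \pi_L\otimes\pi_R,\ \Omega)
\]
with $\pi_L,\pi_R$ irreducible representations of $\cA_L,\cA_R$.

Now let $\psi$ be an SRE $G$-state. The formula
$u(g)\pi(A)\Omega=\pi(\beta_g(A))\Omega$ defines a strongly continuous unitary
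representation that fixes $\Omega$ and implements $\beta$. Conjugation by
$u(g)$ preserves $\pi(\cA_L)''=\cB(\cK_L)$ and $\pi(\cA_R)''=\cB(\cK_R)$. All
automorphisms of these algebras are inner, so
\[
u(g)=u_L(g)\otimes u_R(g),
\]
with unitary factors that are unique up to opposite phases.

These phases can be chosen measurably. Fix an orthonormal basis $(a_n)$ of
$\cK_L$. The operator $(\langle a_n|\otimes1)\,u(g)\,(|a_1\rangle\otimes1)$ on
$\cK_R$ is a scalar multiple of $u_R(g)$. It is strongly continuous in $g$, and
so its norm is continuous too. Take the first $n$ for which it is nonzero and
divide by its norm. This gives a Borel choice of $u_R$.

By irreducibility of $\pi_R$, the map $u_R$ is a $\mu$-representation for some
$\mu$. We define the \emph{index} of $\psi$ as
\[
\sigma(\psi)=[\mu]\in\HB .
\]
It depends only on the $G$-state. Indeed, $\pi|_{\cA_R}$ is a multiple of
$\pi_R$, which determines $\pi_R$ up to unitary equivalence, and two Borel
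families of unitaries that implement $\beta$ in $\pi_R$ differ by a Borel
phase.

\subsection{Properties of the index}

\begin{proposition}\label{prop:index}
The index defines a surjective homomorphism $\sigma:\SPT\to\HB$.
\end{proposition}

\begin{proof}
For a stack, $\beta$ is implemented by $u_R\otimes u'_R$, so $\sigma$ is
multiplicative. For a special $G$-product state, the restriction to $R$ is pure
and $G$-invariant. Hence $u_R$ can be taken to be its GNS representation of
$G$, and the index is $1$. If $H$ is equivariant, then $\alpha_R$ commutes with
$\beta$, so the same $u_R$ implements $\beta$ in $\pi_R\circ\alpha_R$. By
\eqref{eq:split}, $\sigma(\psi\circ\alpha_H)=\sigma(\psi)$. On-site
identifications do not affect the index. Thus $G$-stably equivalent SRE states
have the same index, and $\sigma$ is a homomorphism on $\SPT$.

Given $\mu$, let $(V,v)$ be as in Lemma \ref{lem:finite}. Put
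$\cH_j=V_j\otimes\overline V_j$, where $V_j$ is a copy of $V$. The action
$U_j=v\otimes\overline v$ has multiplier $1$, so it is continuous. Place each
pair $\overline V_j\otimes V_{j+1}$ in the invariant unit vector proportional
to $\sum_i\overline b_i\otimes b_i$, with $(b_i)$ an orthonormal basis of $V$.
The resulting state is pure and $G$-invariant. It is SRE, since two layers of
two-site gates prepare it from a product state. Here $\cK_R=V_0\otimes\cK'$,
where $\cK'$ is the GNS space of the pairs with $j\ge0$. We can take
$u_R=v\otimes u'$, with $u'$ the GNS representation of $G$ on $\cK'$. The index
is therefore $[\mu]$.
\end{proof}

\subsection{Completeness of Classification}

The following result is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:complete}
An SRE $G$-state with trivial index is $G$-stably equivalent to a special
$G$-product state.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
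Let $x\in\SPT$. By Proposition \ref{prop:index}, there is $y$ with
$\sigma(y)=\sigma(x)^{-1}$. By Theorem \ref{thm:complete}, $x\stack y$ is the
unit. So $\SPT$ is a group. The surjective homomorphism $\sigma$ has trivial
kernel, again by Theorem \ref{thm:complete}.
\end{proof}

\section{Technical Preliminaries}

We collect three short lemmas. From now on we omit the symbol $\pi$.

If $\psi$ is pure and $B$ is finite, then the GNS space factorizes as
$\cK=\cH_B\otimes\cK_{B^c}$, because $\cA_B$ is a full matrix algebra. The
algebra $\cA_{B^c}$ acts irreducibly on $\cK_{B^c}$. By Kaplansky's density
theorem, the norm of the functional $\Tr(\rho\,\cdot)$ on $\cA_{B^c}$ equals
the trace norm $\norm\rho_1$, for any trace class $\rho$ on $\cK_{B^c}$.

\subsection{Locality of states}

We measure correlations across a gap of $r$ sites by the non-increasing
function
\[
m_\psi(r)=\sup_{a\in\ZZ}\,\norm{\psi|_{X\cup Y}-\psi|_X\otimes\psi|_Y},
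\qquad X=(-\infty,a),\quad Y=[a+r,\infty).
\]
Tensoring a functional with a state preserves its norm. In particular, stacking
$\psi$ with a product state does not change $m_\psi$.

\begin{lemma}\label{lem:mix}
Let $\psi$ be a pure state with GNS vector $\Omega$.
\begin{enumerate}[(i)]
\item If $\psi$ is SRE, then $m_\psi(r)=O(r^{-\infty})$.
\item If $\gamma$ is a circuit of range $s$, then
$m_{\psi\circ\gamma}(r+2s)\le m_\psi(r)$.
\item Let $I$ be a finite interval and $B=I_r$. For all projections $q\in\cA_I$
and $Q\in\cB(\cK_{B^c})$,
\[
\norm{Qq\Omega}^2\le\norm{Q\Omega}^2\norm{q\Omega}^2+3m_\psi(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\psi=\phi\circ\alpha_H$, and let $t=\lfloor r/2\rfloor\geq1$ and
$c=a+t$. The state $\phi\circ\alpha_{H^c}$ factorizes between $X$ and $Y$. By
Lemma \ref{lem:cut}, it is within $h(t)$ of $\psi$ on $X\cup Y$, and hence on
each of $X$ and $Y$. Thus $m_\psi(r)\le3h(t)$.

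(ii) Let $X,Y$ be half-lines separated by $r+2s$ sites. The circuit maps
$\cA_X$ and $\cA_Y$ into the algebras of $X_s$ and $Y_s$, which are separated
by $r$ sites. Compose $\psi|_{X_s\cup Y_s}-\psi|_{X_s}\otimes\psi|_{Y_s}$ with
$\gamma$.

(iii) Let $X,Y$ be the left and right components of $B^c$. Consecutive states
in the list
\[
\psi|_{X\cup I\cup Y},\qquad \psi|_X\otimes\psi|_{I\cup Y},\qquad
\psi|_X\otimes\psi|_I\otimes\psi|_Y,\qquad \psi|_I\otimes\psi|_{X\cup Y}
\]
differ by at most $m_\psi(r)$. So the functional
$A\mapsto\langle\Omega,Aq\Omega\rangle-\langle\Omega,A\Omega\rangle\psi(q)$ has
norm at most $3m_\psi(r)$ on $\cA_{B^c}$, and therefore on $\cB(\cK_{B^c})$.
Evaluate it at $Q$.
\end{proof}

\subsection{Schmidt decompositions}

Let $\psi$ be an SRE $G$-state. Starting from $\cK_{<0}=\cK_L$ and
$\cK_{\ge0}=\cK_R$, we move the cut one site at a time by splitting off a
matrix algebra. This gives factorizations
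\begin{equation}\label{eq:move}
\cK=\cK_{<c}\otimes\cK_{\ge c},\qquad
\cK_{\ge c}=\cH_c\otimes\cK_{\ge c+1},\qquad
\cK_{<c+1}=\cK_{<c}\otimes\cH_c\qquad(c\in\ZZ).
\end{equation}

If $\sigma(\psi)=1$, then \emph{all of \eqref{eq:move} are factorizations of
continuous unitary representations of $G$.} To see this, adjust the phases so
that $u_{\ge0}=u_R$ has multiplier $1$. Then so does $u_{<0}=u_L$, and both are
continuous. The operator $U_0(g)^*u_{\ge0}(g)$ commutes with $\cA_{\{0\}}$, so
$u_{\ge0}=U_0\otimes u_{\ge1}$ for a continuous representation $u_{\ge1}$. Put
$u_{<1}=u_{<0}\otimes U_0$, and continue in both directions.

Let $\rho_{<c}$ and $\rho_{\ge c}$ be the reduced density matrices of $\Omega$.
They have the same nonzero eigenvalues. Put $d=\sup_j\dim\cH_j$.

\begin{lemma}\label{lem:tail}
For all $c\in\ZZ$, $r\ge1$ and $\theta>0$, the eigenvalues of $\rho_{<c}$
smaller than $\theta$ have sum $t\le m_\psi(r)+\theta d^r$.
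\end{lemma}

\begin{proof}
The reduced density matrix of $\Omega$ on $\cK_{<c}\otimes\cK_{\ge c+r}$ has
rank at most $\dim\cH_{[c,c+r)}\le d^r$. Its support projection $\Pi$ satisfies
$\Tr(\Pi\,\rho_{<c}\otimes\rho_{\ge c+r})\ge1-m_\psi(r)$. Split $\rho_{<c}$
into its spectral part below $\theta$ and the rest, which has trace $1-t$. The
first part contributes at most $\theta d^r$ to this trace, and the second at
most $1-t$.
\end{proof}

\subsection{Purifications of symmetric states}

\begin{lemma}\label{lem:uhlmann}
Let $\cH$ and $\cK'$ be unitary representations of $G$, with $\dim\cH<\infty$.
Let $\Psi,\Xi\in\cH\otimes\cK'$ be invariant unit vectors, with reduced density
matrices $\rho,\rho'$ on $\cK'$. There is a unitary $W$ on $\cH$ that commutes
with $G$ and satisfies $\norm{W\Psi-\Xi}^2\le\norm{\rho-\rho'}_1$.
\end{lemma}

\begin{proof}
Both vectors have finite Schmidt rank. Uhlmann's theorem \cite{Uhlmann} and the
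Fuchs--van de Graaf inequality \cite{FvdG} state that
\[
\max_W\ \mathrm{Re}\,\langle\Xi,W\Psi\rangle=\norm{\sqrt\rho\sqrt{\rho'}}_1
\ge1-\tfrac12\norm{\rho-\rho'}_1,
\]
with the maximum over all unitaries on $\cH$. It remains to find a maximizer
that commutes with $G$. Write $\langle\Xi,A\Psi\rangle=\Tr(TA)$ for
$A\in\cB(\cH)$, so that the maximum is $\norm T_1$. As $\Psi$ and $\Xi$ are
invariant, $T$ lies in the commutant of $G$. This commutant is a direct sum of
matrix algebras, so it contains a unitary $W$ with $WT=|T|$. This $W$ is a
maximizer.
\end{proof}

\section{Proof of Completeness of Classification}\label{sec:proof}

The \emph{blocks of length $\ell$} are the intervals $I_k=[k\ell,(k+1)\ell)$,
$k\in\ZZ$. Given unit vectors $e_k\in\cH_{I_k}$, we write
\[
p_k=\proj{e_k},\qquad q_k=1-p_k .
\]
These are commuting projections. We say that block $k$ is \emph{excited} on the
range of $q_k$.

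\subsection{Approximation by a product over blocks}

\begin{proposition}\label{prop:first}
Let $\psi$ be an SRE $G$-state with trivial index. Let $0<\delta<1/36$, and let
$\ell\ge2$ be even with $m_\psi(\ell)\le\delta$. Then there are a special
$G$-product state $\phi$ and, on the stacked chain, an equivariant layer
$\gamma$ of width $\ell$ and invariant unit vectors $e_k$ on the blocks of
length $\ell$, such that
\[
(\psi\stack\phi)\circ\gamma\,(q_k)\le36\delta,\qquad k\in\ZZ .
\]
\end{proposition}

\begin{proof}
\textbf{(a) The ancillas.}
Put $\theta=\delta d^{-\ell}$. For $c\in\ell\ZZ$, let $V_c\subset\cK_{<c}$ and
$V'_c\subset\cK_{\ge c}$ be the spectral subspaces of $\rho_{<c}$ and
$\rho_{\ge c}$ for the eigenvalues $\ge\theta$. They have dimension at most
$1/\theta$. They are subrepresentations, because $\Omega$ is invariant.

Let $\Omega_c\in V_c\otimes V'_c$ be the normalized projection of $\Omega$ to
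this subspace. It is invariant. By Lemma \ref{lem:tail}, the discarded Schmidt
weight is at most $2\delta$. Hence the two reduced density matrices of
$\Omega_c$ are within $4\delta$ of $\rho_{<c}$ and $\rho_{\ge c}$ in trace
norm.

For each $c\in\ell\ZZ$, place the ancilla $E_c=\CC\oplus V'_c$ at site $c-1$
and the ancilla $F_c=\CC\oplus V_c$ at site $c$. At all other sites, place
$\CC$. The group acts trivially on each $\CC$. These spaces have bounded
dimension, and the vectors $1\in\CC$ define a special $G$-product state $\phi$.

\medskip\noindent\textbf{(b) One cut.}
Using $V'_c\subset E_c$ and $V_c\subset F_c$, take two copies of $\Omega_c$:
\[
\xi_c\in\cK_{<c}\otimes E_c,\qquad \xi'_c\in F_c\otimes\cK_{\ge c}.
\]
Then $\xi_c\otimes\xi'_c$ is an invariant unit vector in
$\cK\otimes E_c\otimes F_c$. Its reduced density matrix on $\cK$ is within
$8\delta$ of $\rho_{<c}\otimes\rho_{\ge c}$. Let $B=[c-\ell/2,c+\ell/2)$. Since
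$m_\psi(\ell)\le\delta$, the reduced density matrices of $\xi_c\otimes\xi'_c$
and $\Omega$ on $\cK_{B^c}$ differ by at most $9\delta$. Lemma
\ref{lem:uhlmann} gives a unitary $W_c$ on $\cH_B\otimes E_c\otimes F_c$,
commuting with $G$, such that
\begin{equation}\label{eq:onecut}
\norm{W_c(\Omega\otimes1\otimes1)-\xi_c\otimes\xi'_c}\le3\sqrt\delta .
\end{equation}
The $W_c$ act on disjoint intervals of the stacked chain. Let $\gamma$ be the
layer with these gates.

\medskip\noindent\textbf{(c) One block.}
Let $c=k\ell$ and $c'=c+\ell$. Only $W_c$ and $W_{c'}$ meet $I_k$. On this
block, the state $(\psi\stack\phi)\circ\gamma$ is therefore given by the
invariant vector $\Phi=W_cW_{c'}(\Omega\otimes1^{\otimes4})$ in
\[
(\cK_{<c}\otimes E_c)\otimes(F_c\otimes\cH_{I_k}\otimes E_{c'})
\otimes(F_{c'}\otimes\cK_{\ge c'}).
\]
By \eqref{eq:move}, this is a tensor product of three representations of $G$.
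The middle one is the Hilbert space of $I_k$ in the stacked chain.

Let $P=\proj{\xi_c}$ act on the first factor and $P'=\proj{\xi'_{c'}}$ on the
third. Since $W_{c'}$ commutes with $P$ and with $W_c$, the bound
\eqref{eq:onecut} gives $\norm{(1-P)\Phi}\le3\sqrt\delta$. In the same way,
$\norm{(1-P')\Phi}\le3\sqrt\delta$. Hence
\[
\norm{\Phi-PP'\Phi}\le6\sqrt\delta<1,\qquad
PP'\Phi=\xi_c\otimes w\otimes\xi'_{c'}
\]
for a nonzero vector $w$ in the middle factor. This vector is invariant,
because $\Phi$, $\xi_c$ and $\xi'_{c'}$ are. Put $e_k=w/\norm w$. Then
$q_kPP'\Phi=0$, so $\norm{q_k\Phi}\le6\sqrt\delta$.
\end{proof}

\subsection{Squaring the error}

Suppose that excitations are rare and distant ones are almost independent. To
first order, the state then consists of isolated runs of excited blocks. The
projection $p_{k-1}q_k$ detects the left end of a run, so it counts each run
once. We remove the corresponding component of the state by a small rotation.

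\begin{proposition}\label{prop:square}
There is an absolute constant $C\ge1$ with the following property. Let $\omega$
be a pure $G$-invariant state, and let $e_k$ be invariant unit vectors on the
blocks of length $\ell$. Suppose that, for some $0<\eps\le1/2$,
\[
\sup_k\omega(q_k)\le\eps^2,\qquad m_\omega(\ell)\le\eps^4 .
\]
Then there is a circuit $\gamma$ of three layers of width $3\ell$ such that
\[
\sup_k\ \omega\circ\gamma\,(q_k)\le(C\eps^2)^2 .
\]
Its gates have the form $e^{Z_k}$, where
$Z_k=-Z_k^*\in\cA_{I_{k-1}\cup I_k\cup I_{k+1}}$ is fixed by $\beta$ and
$\norm{Z_k}\le2\eps$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the GNS vector of $\omega$. Below, $O(\eps^2)$ denotes a vector
or operator whose norm is at most an absolute constant times $\eps^2$.

\medskip\noindent\textbf{(a) The gates.}
Put $B_k=I_{k-1}\cup I_k\cup I_{k+1}$ and $P_k=p_{k-1}p_kp_{k+1}$. Let
$\rho_k\in\cA_{B_k}$ be the density matrix of $\omega|_{B_k}$. Define
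\begin{equation}\label{eq:gate}
X_k=p_{k-1}\,q_k\,\rho_k\,P_k,\qquad Z_k=X_k^*-X_k .
\end{equation}
Every factor of $X_k$ is fixed by $\beta$. Moreover,
\[
\norm{X_k}\le\norm{q_k\rho_k^{1/2}}\le(\Tr\rho_kq_k)^{1/2}\le\eps .
\]
Let $\gamma$ consist of the gates $e^{Z_k}$, arranged in three layers according
to $k\bmod3$.

\medskip\noindent\textbf{(b) The action of one gate.}
By Lemma \ref{lem:mix}(iii), every projection $Q$ on $\cK_{B_k^c}$ satisfies
\begin{equation}\label{eq:rare}
\norm{Qq_k\Omega}^2\le\eps^2\norm{Q\Omega}^2+3\eps^4 .
\end{equation}
In particular,
\begin{equation}\label{eq:pair}
q_jq_k\Omega=O(\eps^2)\qquad\text{if }|j-k|\ge2 .
\end{equation}

Write $P_k\Omega=e\otimes\Omega'$, where $e=e_{k-1}\otimes e_k\otimes e_{k+1}$
and $\Omega'\in\cK_{B_k^c}$. Then
$\norm{\Omega'}^2=\omega(P_k)\ge1-3\eps^2$. Now take for $Q$ the projection
onto the orthogonal complement of $\Omega'$. Since $QP_k\Omega=0$, we have
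$\norm{Q\Omega}\le\norm{(1-P_k)\Omega}\le\sqrt3\,\eps$. So \eqref{eq:rare}
gives $Qq_k\Omega=O(\eps^2)$.

The density matrix $\rho_k$ is the partial trace of $\proj\Omega$, so
$\rho_ke=(1\otimes\langle\Omega'|)\Omega$. Therefore
\[
\rho_kP_k\Omega=(1\otimes\proj{\Omega'})\Omega=\omega(P_k)(1-Q)\Omega .
\]
Multiplying by $p_{k-1}q_k$, which commutes with $Q$, we find
$X_k\Omega=p_{k-1}q_k\Omega+O(\eps^2)$. Also
$X_k^*\Omega=X_k^*q_k\Omega=O(\eps^2)$, because $\norm{X_k^*}$ and
$\norm{q_k\Omega}$ are at most $\eps$. Thus
\begin{equation}\label{eq:action}
Z_k\Omega=-p_{k-1}q_k\Omega+O(\eps^2).
\end{equation}

\medskip\noindent\textbf{(c) The first order cancels.}
Fix $j$. Each layer enlarges the support of an observable by at most two blocks
on either side, so only the gates with $|k-j|\le5$ enter $\gamma(q_j)$. Hence
$\omega\circ\gamma(q_j)=\norm{q_jW\Omega}^2$, where $W$ is an ordered product
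of these eleven gates. Whatever the order,
$W=1+\sum_{|k-j|\le5}Z_k+O(\eps^2)$. By \eqref{eq:action},
\[
q_jW\Omega=q_j\Big(1-\sum_{|k-j|\le5}p_{k-1}q_k\Big)\Omega+O(\eps^2).
\]
The terms with $|k-j|\ge2$ are $O(\eps^2)$ by \eqref{eq:pair}. The term
$k=j+1$ vanishes, since $q_jp_j=0$. What remains is
\[
q_j\,(1-p_{j-1}-p_{j-2}q_{j-1})\,\Omega=q_{j-1}\,q_{j-2}\,q_j\,\Omega ,
\]
which is again $O(\eps^2)$ by \eqref{eq:pair}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}

Let $\psi$ be an SRE $G$-state with trivial index. With $C$ as in Proposition
\ref{prop:square}, put
\[
\eta=\frac1{20C},\qquad \delta=(\eta/2)^4 .
\]
By Lemma \ref{lem:mix}(i), there is an even $\ell\geq2$ with
$m_\psi(\ell)\le\delta$. Proposition \ref{prop:first} provides $\phi$, a layer
$\gamma_0$ and invariant vectors $e_k$. Put
$\psi_1=(\psi\stack\phi)\circ\gamma_0$. This state is $G$-stably equivalent to
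$\psi$.

\medskip\noindent\textbf{(a) The iteration.}
Let $\ell_n=100^n\ell$. To each block of length $\ell_n$, assign the tensor
product of the $e_k$ that it contains. Let $q^{(n)}_k$ be the corresponding
excitation projections. Each $q^{(n+1)}_k$ is bounded above by a sum of $100$
projections $q^{(n)}_j$. Define positive numbers
\begin{equation}\label{eq:recursion}
\eps_1=\eta,\qquad \eps_{n+1}=10C\eps_n^2+m_\psi(\ell_{n+1}/2)^{1/4}.
\end{equation}
The last term is at most $\eta/2$, so $\eps_n\le\eta$ for all $n$ by induction.

We construct equivariant circuits $\gamma_n$ of range $9\ell_n$ and states
$\psi_{n+1}=\psi_n\circ\gamma_n$ such that, for all $n\ge1$,
\begin{equation}\label{eq:induction}
\sup_k\psi_n(q^{(n)}_k)\le\eps_n^2 .
\end{equation}
For $n=1$ this holds because $100\cdot36\delta\le\eta^2$. Suppose that $\psi_n$
has been constructed. It arises from $\psi\stack\phi$ through a circuit of
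range at most $9(\ell_0+\dots+\ell_{n-1})\le\ell_n/4$. Lemma
\ref{lem:mix}(ii) gives
\[
m_{\psi_n}(\ell_n)\le m_\psi(\ell_n/2)\le\eps_n^4 .
\]
So Proposition \ref{prop:square} applies to $\psi_n$, with blocks of length
$\ell_n$ and $\eps=\eps_n$. Let $\gamma_n$ be the circuit it provides. Then
$\psi_{n+1}(q^{(n+1)}_k)\le100(C\eps_n^2)^2\le\eps_{n+1}^2$, as required.

\medskip\noindent\textbf{(b) Decay of the errors.}
By \eqref{eq:recursion}, $\eps_{n+1}\le\eps_n/2+o(1)$, so $\eps_n\to0$. Fix
$p$. For large $n$ we have $10C\eps_n\le100^{-p}/2$. Since
$m_\psi(r)=O(r^{-\infty})$, it follows that
\[
\ell_{n+1}^p\eps_{n+1}\le\tfrac12\,\ell_n^p\eps_n+O(1).
\]
Hence $\ell_n^p\eps_n$ is bounded for every $p$. As $2^n\le\ell_n$, the
function
\[
f(r)=\sup\{2^n\eps_n:\ n\ge1,\ 3\ell_n\ge r\}
\]
belongs to $\cF$.

\medskip\noindent\textbf{(c) The circuits form one TDI.}
For $n\ge1$, divide the time interval $[1-2^{1-n},1-2^{-n})$ into three equal
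parts, one for each layer of $\gamma_n$, in order. During each part, let the
terms of $H$ be $3\cdot2^n\,iZ_k$, where $e^{Z_k}$ runs over the gates of that
layer. Put $H(1,\cdot)=0$.

At any such time, the terms are supported on disjoint intervals of $3\ell_n$
sites, and their norms are at most $6\cdot2^n\eps_n\le6f(3\ell_n)$. So
$\norm H_f\le6$. Moreover, $H$ is constant on each of countably many time
intervals, so it is strongly measurable. Thus $H$ is an equivariant TDI, and
\[
\alpha_{H,1-2^{-n}}=\gamma_1\circ\dots\circ\gamma_n .
\]
By strong continuity in time, $\psi_\infty=\psi_1\circ\alpha_H$ is the weak-$*$
limit of the $\psi_n$. Each $q^{(0)}_k$ is bounded above by some $q^{(n)}_j$,
so \eqref{eq:induction} gives $\psi_\infty(q^{(0)}_k)=0$ for all $k$. This
means that
\[
\psi_\infty=\bigotimes_{k\in\ZZ}\langle e_k,\cdot\,e_k\rangle .
\]

\medskip\noindent\textbf{(d) From blocks to sites.}
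Let $\cH_j$ now denote the on-site spaces of the chain that carries
$\psi_\infty$. As in \cite{CDJ}, stack with the special $G$-product state given
by $1\in\CC\oplus\overline{\cH_j}$. The dimensions remain bounded, and each
site now contains an invariant unit vector
$t_j\in\cH_j\otimes\overline{\cH_j}$. On the block $I_k$ of length $\ell$, both
$e_k\otimes1^{\otimes\ell}$ and $\bigotimes_{j\in I_k}t_j$ are invariant unit
vectors. Choose a unitary on the subspace of invariant vectors that maps the
first to the second, and extend it by the identity on the orthogonal
complement. It commutes with $G$. The layer of these gates takes the state to
the special $G$-product state $\bigotimes_j\langle t_j,\cdot\,t_j\rangle$.
\qed

\appendix
\section{Locally Generated Automorphisms}\label{app}

We use the Lieb--Robinson bound in the following form
\cite[Theorem 3.1]{NSY}. Let $p>2$, and suppose that an interaction satisfies
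\[
\sum_{S\ni x,y}\norm{H(s,S)}\le M(1+|x-y|)^{-p}
\qquad\text{for all }x,y,s.
\]
Let $\tau$ be its evolution in a finite volume between two times in $[0,1]$.
Then, for disjoint $X,Y$ in that volume, $A\in\cA_X$ and $B\in\cA_Y$,
\begin{equation}\label{eq:LR}
\norm{[\tau(A),B]}\le C_{p,M}\norm A\norm B
\sum_{x\in X,\,y\in Y}(1+|x-y|)^{-p}.
\end{equation}
The bound is stated in \cite{NSY} for interactions that are continuous in time.
It extends to measurable ones by smoothing in time, which preserves the
hypothesis and, in finite volume, approximates $\tau$. A TDI $H$ satisfies the
hypothesis for every $p$, with $M=\norm H_f\sup_{r\geq0}(1+r)^pf(1+r)$. So does
every $H^c$, with the same $M$.

\begin{proof}[Proof of Lemma \ref{lem:cut}]
It suffices to prove the bound for local $A$, uniformly in the finite volume.
Put $\tau_s=\alpha_{H^c,s}^{-1}\circ\alpha_{H^c,1}$. Differentiating
$\alpha_{H,s}(\tau_s(A))$ in $s$ gives
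\[
\norm{\alpha_H(A)-\alpha_{H^c}(A)}\le\int_0^1 ds
\sum_{S\text{ crossing}}\norm{[H(s,S),\tau_s(A)]},
\]
where $S$ is called crossing if it meets both $(-\infty,c)$ and $[c,\infty)$.

A crossing set has $\min S=c-n$ for some $n\ge1$, and then $\diam S\ge n$. So
the norms of the crossing terms with $\diam S\ge t$ add up to at most
\[
b(t)=\norm H_f\sum_{n\ge1}f(1+\max(n,t))=O(t^{-\infty}).
\]
The terms with $\diam S\ge r/2$ therefore contribute at most
$2b(\lceil r/2\rceil)\norm A$. Any other crossing set has at most $r$ sites and
lies at distance at least $r/2$ from the support of $A$. By \eqref{eq:LR},
these terms contribute $O(r^{2-p})\,b(0)\norm A$ in total, for every $p>2$.
Both bounds are independent of $c$ and of the volume. Their sum is
$O(r^{-\infty})\norm A$, which proves the lemma.
\end{proof}

\end{document}
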